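\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Section}[1]{\renewcommand{\thesection}{\S\arabic{section}}%
\section{#1}\renewcommand{\thesection}{\arabic{section}}}

\newcommand{\IC}{\mathbb C}
\newcommand{\IL}{\mathbb L}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\kd}{\mathcal D}
\newcommand{\kg}{\mathcal G}
\newcommand{\ki}{\mathcal I}
\newcommand{\kk}{\mathcal K}
\newcommand{\km}{\mathcal M}
\newcommand{\ko}{\mathcal O}
\newcommand{\kt}{\mathcal T}
\newcommand{\ku}{\mathcal U}
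\newcommand{\kv}{\mathcal V}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title{Nodal intersections of two cubics and O'Grady tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a unirational family of complete intersections of two cubics in $\IP^4$ with an even set of twenty nodes. The anti-invariant cohomology of their double covers has Hodge numbers $(1,21,1)$, and its period map is dominant. It follows that the twenty-one-dimensional moduli space of hyperk\"ahler manifolds of OG10 type with a polarisation of degree $12$ and divisibility $3$ is unirational. The construction starts from quartic symmetroids that contain a conic.
\end{abstract}
\maketitle

\section*{Introduction}

A cubic fourfold is given by a single equation, and yet cubic fourfolds account for the general member of several moduli spaces of polarised hyperk\"ahler manifolds. Beauville and Donagi \cite{BD} showed this by means of the variety of lines, and Lehn, Lehn, Sorger and van Straten \cite{LLSvS} by means of an eightfold built from twisted cubics. Infinitely many further cases are obtained in \cite{BLMNPS}. All these manifolds are deformations of Hilbert schemes of K3 surfaces. They have twenty moduli, and the constructions prove that their moduli spaces are unirational.

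The polarised deformations of O'Grady's tenfold \cite{OG}, which are said to be of OG10 type, have twenty-one moduli, more than any other known type. K3 surfaces supply nineteen of these and cubic fourfolds twenty \cite{LSV}. For large degree the moduli spaces are of general type \cite{GHS,BBBF}. In small degree one would like to have a family of varieties, given by equations with freely varying coefficients, that does for the tenfolds what cubic fourfolds do for the manifolds above.

We look for such a family among nodal surfaces. A set of nodes on a surface $\Sigma$ is \emph{even} if there is a double cover $F\to\Sigma$ branched exactly there. Projecting a cubic fourfold from a line produces a quintic surface with an even set of $16$ nodes, and the anti-invariant part $H^2(F)^-$ contains the primitive cohomology of the cubic \cite{Voisin,Huybrechts}. Here $H^2(F)^-$ already has Hodge numbers $(1,21,1)$. But it always contains a Hodge class, so its periods have only twenty moduli. Sextic surfaces with $40$ nodes and surfaces of type $(2,4)$ with $20$ nodes lead in a similar way to the twenty moduli of EPW sextics \cite{Zhao,BFK}. We show that surfaces of type $(3,3)$ behave differently.

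\begin{thmintro}\label{thm:A} ---
There is a family of complete intersections $\Sigma\subset\IP^4$ of two cubics, parameterised by a rational variety $\ku$, with the following properties:
\begin{enumerate}
\item The singular locus of $\Sigma$ is an even set of $20$ nodes, with smooth double cover $F\to\Sigma$.
\item The Hodge structure $H^2(F,\IQ)^-$ has Hodge numbers $(1,21,1)$. With respect to half the intersection form it contains a natural unimodular lattice $\Lambda(F)$ of signature $(2,21)$.
\item The surfaces depend on $22$ moduli, and the period map of $\Lambda(F)$ is dominant. Its image thus has dimension $21$.
\end{enumerate}
\end{thmintro}

The degree of a primitive polarisation $\Theta$ on a hyperk\"ahler manifold $X$ is its Beauville--Bogomolov square. Its divisibility is the positive generator of the ideal $(\Theta,H^2(X,\IZ))$.

\begin{thmintro}\label{thm:B} ---
The $21$-dimensional moduli space $\km$ of polarised hyperk\"ahler manifolds $(X,\Theta)$ of OG10 type, of degree $12$ and divisibility $3$, is unirational. More precisely, there is a dominant rational map $\ku\dashrightarrow\km$, $F\mapsto (X,\Theta)$, such that $\Theta^\perp\subset H^2(X,\IZ)$ is Hodge isometric to the sublattice of vectors of even square in $\Lambda(F)$.
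\end{thmintro}

The period space of $\km$ is the member of the $D$-tower of Laza and O'Grady \cite{LO} that follows those of quartic surfaces and of EPW sextics. We obtain $X$ from $F$ through the Torelli theorem. We do not construct a projective model of $X$, nor an algebraic cycle that induces the isometry.

The surfaces are easy to describe. Let $S=\{Q=C=0\}\subset\IP^4$ be a sextic K3 surface with eleven nodes, and suppose that a cubic $G$ touches $S$ along a smooth curve $D$ through all of them. Then
$$\Sigma=\{C+l_1Q=G+l_2Q=0\}$$
for general linear forms $l_1,l_2$. Suitable surfaces $S$ arise by contracting a conic on a quartic symmetroid, and this is where the free parameters come from. The surfaces $\Sigma$ and $S$ have the same tangent planes along $D$, and the rank of the period map depends only on these planes. It can therefore be computed on the symmetroid, where the question reduces to the Cayley--Bacharach theorem for a net of quadrics.

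The relation between contact of surfaces, even sets and symmetric determinants is due to Catanese \cite{Catanese}; see also Rao \cite{Rao} on self-linked curves and Cossec \cite{Cossec} on symmetroids. The idea of searching for Hodge structures of K3 type on double covers of nodal surfaces is taken from \cite{Zhao,Huybrechts,BFK}. In the recent workshop report \cite{Report}, Engel mentions Fano fourfolds that carry a Hodge structure of type $(1,24,1)$ with periods in a $12$-dimensional ball. We know of no earlier proof that a moduli space of polarised manifolds of OG10 type is unirational. However, \cite{Report} also contains a catalogue of further examples that we have not been able to consult, and we claim no priority over it.\\

{\noindent\bf Structure of the paper.} Section 1 constructs the K3 surfaces $S$ and the curves $D$. Section 2 passes to the surfaces $\Sigma$ and determines the invariants of their double covers. Section 3 contains the main computation, which shows that the differential of the period map is surjective. In Section 4 we count parameters and prove both theorems. We work over $\IC$, and $\IP(W)$ denotes the space of lines in $W$.

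\Section{Symmetroids that contain a conic}

\subsection{The matrices}

Let $k_1,\ldots,k_4$ be the standard basis of $\IC^4$ and put $V=(\IC^4)^*$. We identify a symmetric $4\times4$-matrix $B$ with the quadric $v^tBv\in S^2V$.

Let $W_0=\{(y_1,\ldots,y_4)\}/\IC(1,1,1,1)$, and let $P=\{P_1,\ldots,P_4\}\subset\IP(W_0)$ be the set of images of the coordinate points. For non-zero scalars $\lambda_{ij}$ let $M_0(y)=(m_{ij})$ be the symmetric matrix with zero diagonal and
$$
\begin{array}{lll}
m_{12}=\lambda_{12}(y_3-y_4),& m_{13}=\lambda_{13}(y_4-y_2),& m_{14}=\lambda_{14}(y_2-y_3),\\
m_{34}=\lambda_{34}(y_1-y_2),& m_{24}=\lambda_{24}(y_1-y_3),& m_{23}=\lambda_{23}(y_1-y_4).
\end{array}
$$
Choose a constant symmetric matrix $B$ and put
$$M(x)=M_0(y)+zB\qquad\text{for } x=(y,z)\in W:=W_0\oplus\IC.$$
By means of $M$ we regard $W_0\subset W$ as a net and a web of quadrics in $S^2V$. All quadrics of the net pass through the points $k_i$. Let
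$$S'=\{\det M=0\}\subset\IP(W)=\IP^3.$$

\begin{lemma}\label{lem:symmetroid} --- For general $\lambda_{ij}$ and $B$ the following holds:
\begin{enumerate}
\item The curve $\Gamma=S'\cap\{z=0\}$ is the union of two smooth conics that meet transversely in $P$. The matrix $M$ has rank $3$ along $\Gamma$, and $\ker M(P_i)=\IC k_i$.
\item The singular locus of $S'$ consists of ten nodes. These are the points $x$ where $M(x)$ has rank less than $3$. At each of them the rank is $2$, and the restriction map $W\to S^2(\ker M(x))^*$ is surjective.
\end{enumerate}
The data $(\lambda_{ij},B)$ together with the choice of one of the two conics form a rational variety $\kv$ of dimension $16$.
\end{lemma}

\begin{proof}
The products $p_1=m_{12}m_{34}$, $p_2=m_{13}m_{24}$ and $p_3=m_{14}m_{23}$ define the three singular members of the pencil of conics through $P$. They satisfy
\begin{equation}\label{eq:line}
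\frac{p_1}{\lambda_{12}\lambda_{34}}+\frac{p_2}{\lambda_{13}\lambda_{24}}+\frac{p_3}{\lambda_{14}\lambda_{23}}=0,
\end{equation}
and
$$\det M_0=p_1^2+p_2^2+p_3^2-2(p_1p_2+p_1p_3+p_2p_3).$$
In the plane with coordinates $(p_1:p_2:p_3)$ the last expression defines a smooth conic, and \eqref{eq:line} is a general line. They meet in two points with non-zero coordinates. Hence $\Gamma$ consists of two different smooth members of the pencil. To choose one of them is to choose one of the two points. If a general point of the conic is given first, \eqref{eq:line} can be solved for $\lambda_{23}$. So $\kv$ is rational.

At a smooth point of $\Gamma$ the rank of $M_0$ is $3$. At $P_i$ the $i$-th row and column vanish and all other off-diagonal entries are non-zero, so the rank is again $3$. This proves (1).

The space $\IP(W)$ is a general $3$-space through the plane $\IP(W_0)\subset\IP(S^2V)$. Away from this plane it is transverse to the stratification by rank, by generic smoothness. The locus of rank $\leq 2$ has codimension $3$ and degree $10$, the locus of rank $1$ has codimension $6$, and neither meets $\IP(W_0)$. This gives (2) away from $\Gamma$. The surface $S'$ is smooth at the smooth points of $\Gamma$. It is smooth at $P_i$ because $k_i^tBk_i\neq0$.
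\end{proof}

From now on we fix a general point of $\kv$. We call the chosen conic $E_0$ and the other one $E_\infty$. By the lemma, the complete intersection
$$\tilde S=\{(x,v)\in\IP^3\times\IP^3\;|\;M(x)v=0\}$$
is smooth and is the minimal resolution of $S'$. It is a K3 surface. We regard $\Gamma$ and $P$ as subsets of $\tilde S$. Let $E'=E_1+\ldots+E_{10}$ be the exceptional divisor, and let $h$ and $\ell$ be the hyperplane classes of the two factors. On $\tilde S$ one has $\adj M=\mu\, vv^t$ for a section $\mu$ of $\ko(3h-2\ell)$. At a node the entries of $\adj M$ generate the maximal ideal. Hence $\mu$ has divisor $E'$, and
\begin{equation}\label{eq:halfeven}
2\ell=3h-E'.
\end{equation}
In particular $h\cdot E_0=2$ and $\ell\cdot E_0=3$.

\begin{lemma}\label{lem:cohomology} --- On $\tilde S$ the following holds:
\begin{enumerate}
\item All cohomology groups of $\ko(\ell-h)$ vanish.
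\item The bundles $\ko(h)$, $\ko(3\ell-h)$ and $\ko(k\ell)$, $k=1,2,3$, have no higher cohomology. Moreover, $H^0(\ko(h))=W^*$ and $H^0(\ko(k\ell))=S^kV$.
\item $H^1(\ki_P(3\ell-h))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex resolves $\ko(ah+b\ell)$ by sums of the bundles $\ko(a-j,b-j)$, $0\leq j\leq4$, on $\IP^3\times\IP^3$. For $(a,b)=(-1,1)$ none of them has cohomology. For $(1,0)$ and $(0,k)$ only the term $j=0$ does. For $(-1,3)$ only the term $j=3$ does, namely in degree $3$. This proves (1) and (2).

For (3) it remains to show that $P$ imposes independent conditions on $|3\ell-h|$. Define a $4\times4$-matrix $N(v)$ of linear forms by $N(v)x=M(x)v$. On $\tilde S$ the columns of $\adj N(v)$ are proportional to $x$. Thus $\adj N(v)=x\,w^t$ for a vector $w$ of four sections of $\ko(3\ell-h)$, and $w$ spans the left kernel of $N(v)$ wherever this matrix has rank $3$.

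At $P_i$ we have $v=k_i$. The space $M_0(W_0)k_i$ is two-dimensional and consists of vectors with $i$-th coordinate zero. Let $\tau_i\neq0$ be a vector with $i$-th coordinate zero that annihilates it. Since $B_{ii}\neq0$, the matrix $N(k_i)$ has rank $3$, and $w(P_i)$ is a non-zero multiple of
$$B_{ii}\,\tau_i-(\tau_i^tBk_i)\,k_i.$$
These four expressions are linearly independent if $B$ has zero diagonal and general entries elsewhere. So they are linearly independent for general $B$.
\end{proof}

\subsection{Contracting the conic}

Write $\det M=q_0(y)q_\infty(y)+z\,c(y,z)$, where $q_0$ and $q_\infty$ are equations of $E_0$ and $E_\infty$. As $S'$ is smooth at $P_i$, we have $c(P_i)\neq0$. With a new variable $u$ put
$$Q=zu-q_\infty,\qquad C=uq_0+c,\qquad S=\{Q=C=0\}\subset\IP^4.$$
The quadric $Q$ is smooth. Finally, let
$$H=h+E_0,\qquad L=\ell+E_0,\qquad E=E_0+E'.$$
Equation \eqref{eq:halfeven} becomes
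\begin{equation}\label{eq:halfeven2}
2L=3H-E.
\end{equation}

\begin{proposition}\label{prop:sextic} ---
1. The surface $S$ has eleven nodes and no other singularities. Its minimal resolution is $\tilde S$, with exceptional divisor $E$ and hyperplane class $H$.\\
2. The linear system $|L|$ is base point free of dimension $5$. A general $D\in|L|$ embeds into $\IP^4$ as a smooth connected curve of degree $9$ and genus $5$ that passes through all nodes of $S$ and lies in no hyperplane.
\end{proposition}

\begin{proof}
Let $o\in\IP^4$ be the point $y=z=0$. Near $o$ one can eliminate $z$, and the tangent cone of $S$ is $\{q_0=0\}$. So $o$ is a node. It is the only point of $S$ with $z=q_0=0$, because $c$ has no zero in $P$. The formula $u=q_\infty/z=-c/q_0$ therefore identifies $S'\setminus E_0$ with $S\setminus\{o\}$. It also shows that $u$ is a section of $\ko(h+E_0)$ without zeros on $E_0$. This proves the first assertion.

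By \eqref{eq:halfeven2} we have $L^2=8$, $L\cdot H=9$ and $L\cdot E_i=1$ for $0\leq i\leq10$. The system $|\ell|$ is base point free, and $H^0(\ko(L))\to H^0(\ko_{E_0}(L))$ is surjective because $H^1(\ko(\ell))=0$. Hence $|L|$ is base point free and $h^0(\ko(L))=4+2$. A general member is smooth and connected of genus $5$. It meets each $E_i$ transversely in one point, so it embeds into $S$. It lies in no hyperplane since $H\cdot(H-L)<0$.
\end{proof}

\Section{Intersections of two cubics with twenty nodes}

\subsection{The surfaces and their double covers}

Let $D\in|L|$ be general. By \eqref{eq:halfeven2} there is a cubic form $G$ on $\IP^4$ whose divisor on $\tilde S$ is $2D+E$. For linear forms $l_1,l_2$ put
$$Y=\{C+l_1Q=0\},\qquad \Sigma=Y\cap\{G+l_2Q=0\}.$$

\begin{proposition}\label{prop:nodes} ---
For general $l_1$ and $l_2$ the surface $\Sigma$ has $20$ nodes, all of them on $D$, and no other singularities. The divisor of $Q$ on $\Sigma$ is $2D$. At a general point of $D$ the surfaces $\Sigma$ and $S$ have the same tangent plane.
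\end{proposition}

\begin{proof}
By Bertini's theorem, $Y$ and $\Sigma$ are smooth outside $\{Q=0\}$. The threefold $Y$ is smooth at the smooth points of its Cartier divisor $S$. It is smooth at the nodes of $S$ for general $l_1$, as $dQ\neq0$ on $\IP^4$. Since $\Sigma\cap\{Q=0\}=S\cap\{G=0\}$ is supported on $D$, it remains to study $\Sigma$ along $D$. From now on differentials are taken on $Y$.

The form $G$ vanishes doubly along $D$ on $S$. So $dG=\gamma\,dQ$ along $D$, where $\gamma$ is a rational section of $\ko_D(1)$ that is regular at the smooth points of $S$. At a node of $S$, the function $Q|_Y$ has a non-degenerate critical point, so the section $dQ$ of $\Omega_Y(2)|_D$ has a simple zero. On the other hand $dG\neq0$ there, because $G$ vanishes only to first order along $E$. Hence $\Sigma$ is smooth at the eleven nodes of $S$, and $\gamma$ has a simple pole at each of them. It follows that $\gamma+l_2$ has $9+11=20$ zeros. They are simple for general $l_2$, again by Bertini's theorem.

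At a point of $D$ where $S$ is smooth choose analytic coordinates $(t,r,Q)$ on $Y$ with $G|_S=r^2$. The equation of $\Sigma$ takes the form
\begin{equation}\label{eq:local}
r^2+gQ=0,\qquad g|_D=\gamma+l_2.
\end{equation}
Where $g\neq0$, the surface $\Sigma$ is smooth and tangent to $S$, and $Q=-r^2/g$. At a zero of $g|_D$ the functions $(g,r,Q)$ are coordinates, and $\Sigma$ has a node.
\end{proof}

Let $\pi:F\to\Sigma$ be the normalisation of the double cover obtained by adjoining $\sqrt Q$, and let $\iota$ be its involution. Near a smooth point of $\Sigma$ the function $Q$ is a square, so $\pi$ is \'etale there. Over a node, $F$ has coordinates $\xi,\eta$ with
\begin{equation}\label{eq:cover}
Q=\xi^2,\qquad r=\xi\eta,\qquad g=-\eta^2,\qquad \iota(\xi,\eta)=(-\xi,-\eta).
\end{equation}
Thus $F$ is smooth and connected, and $\pi$ is branched exactly at the nodes. We have $\omega_F=\pi^*\omega_\Sigma=\pi^*\ko(1)$, compatibly with $\iota$. The section $\sqrt Q$ of this bundle is an anti-invariant two-form $\sigma$. Its divisor is the smooth reduced curve $\tilde D=\pi^{-1}(D)$. Superscripts $\pm$ will denote the eigenspaces of $\iota$.

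\subsection{The anti-invariant Hodge structure}

Let $\Sigma^\circ$ be the compact oriented $4$-manifold obtained from $\Sigma$ by removing small open neighbourhoods of the nodes. Let $\IZ^-$ be the local system of rank one on $\Sigma^\circ$ defined by $\pi$, and put
$$\Lambda(F)=H^2(\Sigma^\circ,\partial\Sigma^\circ;\IZ^-)/\text{torsion},$$
endowed with the cup product. Pull-back identifies $\Lambda(F)\otimes\IQ$ with $H^2(F,\IQ)^-$ and doubles the form.

\begin{proposition}\label{prop:lattice} ---
The surface $F$ has irregularity zero, and $H^2(F,\IQ)^-$ has Hodge numbers $(1,21,1)$. The lattice $\Lambda(F)$ is isomorphic to
$$\Lambda:=U^{\oplus2}\oplus E_8(-1)^{\oplus 2}\oplus\langle-1\rangle^{\oplus3}.$$
\end{proposition}

\begin{proof}
Multiplication by $\sqrt Q$ identifies $(\pi_*\ko_F)^-$ with $\ki_{D/\Sigma}(1)$. The bundle $\ko_D(1)$ has degree $9>2g(D)-2$, so $h^0(\ko_D(1))=5$ and $h^1(\ko_D(1))=0$. As $D$ lies in no hyperplane, $H^0(\ko_\Sigma(1))\to H^0(\ko_D(1))$ is bijective. Hence $H^1(\ko_F)^-=0$ and $H^2(\ko_F)^-\cong H^2(\omega_\Sigma)=\IC$. Also $H^1(\ko_F)^+=H^1(\ko_\Sigma)=0$.

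A smooth surface of type $(3,3)$ has Euler number $63$. Therefore $e(\Sigma)=43$ and $e(F)=2\cdot43-20=66$, which gives $\dim H^2(F,\IQ)^-=e(F)-e(\Sigma)=23$. This space is orthogonal to the ample class $K_F$, so its signature is $(2,21)$.

The boundary of $\Sigma^\circ$ consists of twenty copies of $\IR\IP^3$, on each of which $\IZ^-$ is non-trivial. One has $H^1(\IR\IP^3;\IZ^-)=\IZ/2$ and $H^2(\IR\IP^3;\IZ^-)=0$. So
$$H^2(\Sigma^\circ,\partial\Sigma^\circ;\IZ^-)\longrightarrow H^2(\Sigma^\circ;\IZ^-)$$
is an isomorphism modulo torsion, and $\Lambda(F)$ is unimodular by Poincar\'e--Lefschetz duality. Up to isomorphism there is only one unimodular lattice of signature $(2,21)$.
\end{proof}

\Section{The differential of the period map}

The first order deformations of the pair $(F,\iota)$ form the space $H^1(T_F)^+$. The differential of the period map of $H^2(F)^-$ is contraction with $\sigma$.

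\begin{theorem}\label{thm:torelli} ---
For a general point of $\kv$ and general $D\in|L|$, the map
$$\sigma:H^1(T_F)^+\longrightarrow H^1(\Omega_F)^-$$
is surjective with one-dimensional kernel, and $H^2(T_F)^+=0$.
\end{theorem}

We first translate the theorem into a vanishing statement on $\tilde S$, and then prove that statement by means of the matrix $M$.

\subsection{Reduction to the K3 surface}

Let $\kt\subset T_{\IP^4}|_{\tilde S}$ and $\kt'\subset T_{\IP^3}|_{\tilde S}$ be the saturations of $T_{\tilde S}$ for the maps $\tilde S\to S\subset\IP^4$ and $\tilde S\to S'\subset\IP^3$. The resolution of a node is given locally by $(a,b)\mapsto(a,ab,ab^2)$. There the saturation is the subbundle spanned by $\partial_a$ and $a^{-1}\partial_b$. Hence $\kt$ and $\kt'$ are subbundles, and
\begin{equation}\label{eq:T}
\kt=T_{\tilde S}(-\log E)(E),\qquad \kt'=T_{\tilde S}(-\log E')(E'),\qquad \det\kt=\ko(E).
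\end{equation}

\begin{proposition}\label{prop:vanishing} ---
For a general point of $\kv$ and general $D\in|L|$ one has $H^1(D,\kt(L-H)|_D)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:torelli}, assuming Proposition \ref{prop:vanishing}]
Let $\kg=(\pi_*(\Omega_F|_{\tilde D}))^+$, a vector bundle of rank two on $D$. In the coordinates \eqref{eq:cover} it is generated by $\eta\,d\xi$ and $\eta\,d\eta$, which are multiples of the restrictions of $dr$ and $dg$. So $\kg$ is a quotient of $\Omega_{\IP^4}|_D$ at the nodes of $\Sigma$, as it is at all other points. The subbundles $\kg^*$ and $\kt|_D$ of $T_{\IP^4}|_D$ agree at a general point by Proposition \ref{prop:nodes}. Hence they are equal.

Since $\omega_D=\ko_D(L)$, Serre duality and Proposition \ref{prop:vanishing} give $H^0(\kg(1))=0$. The bundle $\kg(1)$ has degree $-11+18=7$ and Euler characteristic $7-8=-1$. So $h^1(\kg(1))=1$.

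Now take invariants in the cohomology sequence of
$$0\longrightarrow\Omega_F\stackrel{\sigma}{\longrightarrow}\Omega_F\otimes\omega_F\longrightarrow(\Omega_F\otimes\omega_F)|_{\tilde D}\longrightarrow0,$$
bearing in mind that $\sigma$ is anti-invariant and that $H^0(\Omega_F)=H^2(\Omega_F)=0$. We find $H^0(\Omega_F\otimes\omega_F)^+=0$ and an exact sequence
$$0\longrightarrow H^1(\Omega_F)^-\stackrel{\sigma}{\longrightarrow}H^1(\Omega_F\otimes\omega_F)^+\longrightarrow H^1(\kg(1))\longrightarrow0.$$
The theorem is the Serre dual of these two statements.
\end{proof}

\subsection{Cohomology on the symmetroid}

Consider the map $W\otimes\ko\to\ko(2\ell)$ on $\tilde S$ that sends $x'$ to $v^tM(x')v$. Its product with $\mu$ is the differential of $\det M$. It is surjective by Lemma \ref{lem:symmetroid}(2), and it vanishes on the tautological subbundle $\ko(-h)$. We obtain an exact sequence
\begin{equation}\label{eq:normal}
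0\longrightarrow\kt'(-h)\longrightarrow T_{\IP^3}(-1)|_{\tilde S}\longrightarrow\ko(2\ell)\longrightarrow0.
\end{equation}
The web $W$ has no base point. Indeed, for a base point $v$ all the vectors $M(x)v$ would be annihilated by $v^t$. So one of them, with $x\neq0$, would vanish, and surjectivity would fail at $(x,v)\in\tilde S$. Let $A=\bigoplus A_k$ be the quotient of the symmetric algebra of $V$ by the ideal generated by $W$.

\begin{lemma}\label{lem:A} ---
One has $H^2(\kt'(-h))=0$. There are isomorphisms
$$H^1(\kt'(-h))\cong A_2,\qquad H^1(\kt'(\ell-h))\cong A_3$$
that are compatible with multiplication by elements of $V=H^0(\ko(\ell))$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:cohomology} and the Euler sequence
$$0\longrightarrow\ko(-h)\longrightarrow W\otimes\ko\longrightarrow T_{\IP^3}(-1)|_{\tilde S}\longrightarrow0.$$
The map $H^2(\ko(-h))\to W\otimes H^2(\ko)$ is dual to the isomorphism $W^*\to H^0(\ko(h))$. So $T_{\IP^3}(-1)|_{\tilde S}$ has $H^0=W$ and no higher cohomology. Its twist by $\ell$ has $H^0=W\otimes V$ and no higher cohomology, as $\ko(\ell-h)$ is acyclic. The assertions now follow from \eqref{eq:normal} and its twist by $\ell$.
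\end{proof}

The bundles $\kt$ and $\kt'$ differ only along $E_0$. Let $N_0$ be the normal bundle of $E_0$ in $\tilde S$. Since $L-H=\ell-h$, formula \eqref{eq:T} yields exact sequences
\begin{gather}
0\longrightarrow\kt(-H)\longrightarrow\kt'(-h)\longrightarrow N_0(-h)\longrightarrow0,\label{eq:first}\\
0\longrightarrow\kt'(\ell-h)\longrightarrow\kt(L-H)\longrightarrow T_{E_0}\otimes N_0(\ell-h)\longrightarrow0.\label{eq:second}
\end{gather}
The last term of \eqref{eq:second} is a line bundle of degree $2-2+3-2=1$ on $E_0\cong\IP^1$. Let $I\subset S^2V$ be the six-dimensional space of quadrics through $k_1,\ldots,k_4$.

\begin{lemma}\label{lem:source} ---
One has $H^2(\kt(-H))=0$, and the image of $H^1(\kt(-H))$ in $A_2$ contains the image of $I$.
\end{lemma}

\begin{proof}
Along $E_0$ we have $d(\det M)=c\,dz+q_\infty\,dq_0$. Restricting \eqref{eq:normal} to $E_0$ and dividing by $T_{E_0}(-h)$ therefore gives the sequence of normal bundles
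$$0\longrightarrow N_0(-h)\longrightarrow\ko_{E_0}\oplus\ko_{E_0}(h)\xrightarrow{\;(c,\,q_\infty)\;}\ko_{E_0}(3h)\longrightarrow0,$$
where $\mu$ identifies $\ko_{E_0}(2\ell)$ with $\ko_{E_0}(3h)$. The middle term has no $H^1$, and $q_\infty$ cuts out $P$ on $E_0$. Hence
$$H^1(N_0(-h))=H^0(\ko_P(3h))/\IC c.$$
The map $A_2\to H^1(N_0(-h))$ induced by \eqref{eq:first} is thus given by evaluating a quadric at $k_1,\ldots,k_4$. It is surjective and vanishes on $I$. Both claims follow from \eqref{eq:first} and Lemma \ref{lem:A}.
\end{proof}

\begin{lemma}\label{lem:target} ---
The map $A_3\to H^1(\kt(L-H))$ induced by \eqref{eq:second} is surjective, and its kernel $J$ is two-dimensional.
\end{lemma}

\begin{proof}
By \eqref{eq:second} it suffices to show that $H^0(\kt(\ell-h))=0$. The subsheaf $W_0\otimes\ko(h)\subset T_{\IP^3}|_{\tilde S}$ consists of the vector fields that map a local equation of the plane $\{z=0\}$ to a multiple of itself. We claim that \eqref{eq:normal} restricts to an exact sequence
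\begin{equation}\label{eq:K}
0\longrightarrow\kk\longrightarrow W_0\otimes\ko\longrightarrow\ki_P(2\ell)\longrightarrow0,
\end{equation}
where $\kk$ is defined as the kernel. Outside $\Gamma$ this is \eqref{eq:normal} itself. Near $\Gamma$ the image is the ideal generated by the partial derivatives of $\det M$ with respect to $y$. It is the unit ideal at smooth points of $\Gamma$. At $P_i$ it contains $z$, by Euler's relation and $c(P_i)\neq0$, and modulo $z$ it is the Jacobian ideal of a node. So it is the maximal ideal, and the claim follows.

The sheaf $\kk$ is locally free of rank two with determinant $\ko(-2\ell)$, so $\kk^*\cong\kk(2\ell)$. By \eqref{eq:T}, the local sections of $\kt(-\Gamma)$ lie in $\kt'$ and are tangent to $\Gamma$. Hence $\kt(-\Gamma)\subset\kk(h)$, and as $\Gamma\in|h|$ we get $\kt(\ell-h)\subset\kk(h+\ell)$. Now Serre duality, \eqref{eq:K} and Lemma \ref{lem:cohomology}(1) and (3) give
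$$H^0(\kk(h+\ell))^*\cong H^2(\kk(\ell-h))\cong H^1(\ki_P(3\ell-h))=0.$$
\end{proof}

\subsection{The net of quadrics}

We do not need to know the position of $J$ in $A_3$, because of the following lemma.

\begin{lemma}\label{lem:CB} ---
For general $s'\in V$, the image of $s'I$ in $A_3$ is a general hyperplane.
\end{lemma}

\begin{proof}
Since $W$ has no base point, the base scheme $Z$ of the net $W_0$ is a complete intersection of length $8$. It contains $k_i$ and is non-reduced there, because the quadric $M(P_i)\in W_0$ is singular at $k_i$. Hence $Z$ consists of four points of length two, supported at $k_1,\ldots,k_4$.

The homogeneous coordinate ring $R$ of $Z$ has Hilbert function $1,4,7,8,8,\ldots$. So $R_2\subset H^0(\ko_Z(2))$ and $R_3=H^0(\ko_Z(3))$. Let $\mathfrak n_k\subset H^0(\ko_Z(k))$ be the space of sections that vanish on $Z_{\rm red}$. It is a sum of four lines, one for each $k_i$. In suitable bases of these lines, multiplication by $s'\in V$ from $\mathfrak n_2$ to $\mathfrak n_3$ is the diagonal matrix with entries $s'(k_i)$.

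The points $k_i$ are linearly independent and do not lie on the quadric $B$. Hence $R_3=BV\oplus\mathfrak n_3$, and $A_3=R_3/BV$ is identified with $\mathfrak n_3$.

The image $I/W_0$ of $I$ is a hyperplane $\{\sum c_it_i=0\}$ in $\mathfrak n_2$. By the Cayley--Bacharach theorem \cite{EGH}, a quadric that contains a subscheme of length $7$ of $Z$ contains $Z$. So none of the four lines lies in this hyperplane, and all $c_i$ are non-zero. The image of $s'I$ in $\mathfrak n_3$ is then
$$\Big\{\sum_i \frac{c_i}{s'(k_i)}\,t_i=0\Big\},$$
and the four values $s'(k_i)$ can be chosen freely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
Let $e_0$ be an equation of $E_0$ and let $s'\in V$ be general. Multiplication by the section $s'e_0$ of $\ko(L)$ factors as
$$\kt(-H)\longrightarrow\kt'(-h)\stackrel{s'}{\longrightarrow}\kt'(\ell-h)\longrightarrow\kt(L-H).$$
By Lemmas \ref{lem:A}, \ref{lem:source} and \ref{lem:target}, the image of the induced map on $H^1$ contains the image of $s'I$ in $A_3/J$. Since $J\neq0$ does not depend on $s'$, Lemma \ref{lem:CB} shows that this is all of $A_3/J$. Surjectivity is an open condition, so
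$$s:H^1(\kt(-H))\longrightarrow H^1(\kt(L-H))$$
is surjective for general $s\in H^0(\ko(L))$. Let $D=\{s=0\}$. As $H^2(\kt(-H))=0$, the sequence
$$0\longrightarrow\kt(-H)\stackrel{s}{\longrightarrow}\kt(L-H)\longrightarrow\kt(L-H)|_D\longrightarrow0$$
gives the assertion.
\end{proof}

This completes the proof of Theorem \ref{thm:torelli}.

\Section{The moduli space of O'Grady tenfolds}

\subsection{The parameter space}

Over an open subset of $\kv$ we normalise $q_0$ by setting one of its coefficients equal to $1$. The surfaces $S\subset\IP^4$ and the bundles $\ko(L)$ then form an algebraic family, and the systems $|L|$ form the projectivisation of a vector bundle of rank $6$. For given $D$, the pencils $\langle C+l_1Q,\,G+l_2Q\rangle$ are the complements of $Q\cdot H^0(\ko_{\IP^4}(1))$ in the seven-dimensional space of cubics in the ideal $(Q,C,G)$. They form an affine space of dimension $10$. Thus the points of $\kv$ together with $D$ and $\Sigma$ form a rational variety of dimension
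$$16+5+10=31.$$
Let $\ku$ be a smooth dense open subset over which all previous statements hold and the surfaces $F$ form a smooth projective family.

\begin{lemma}\label{lem:fibres} ---
The points of $\ku$ that give a fixed pair $(F,\iota)$, up to isomorphism, form a set of dimension at most $9$.
\end{lemma}

\begin{proof}
The pair determines $\Sigma$ with its canonical embedding, the quadric $Q=\sigma^2$ and the curve $D$. The surface $S$ is cut out on $\{Q=0\}$ by a cubic that contains $\Sigma$, so it depends on one parameter.

Given $S$, there are finitely many choices for $E_0$, and each determines $h=H-E_0$ and $\ell=D-E_0$. The class $h$ gives the quartic $S'$, the plane of $E_0$ and the set $P$. By \eqref{eq:normal}, the partial derivatives of the quartic recover the embedding $W\subset S^2H^0(\ko(\ell))$. An ordering of $P$ fixes the coordinates on $H^0(\ko(\ell))$ up to a diagonal matrix. So the flag $W_0\subset W$ of spaces of symmetric matrices depends on at most three further parameters.

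For a given flag, $M_0$ is determined up to a scalar, since $P$ is a projective frame of the plane. The matrix $B\in W$ contributes four parameters. This makes $1+3+1+4=9$ in all. Finally, a polarised K3 surface has only finitely many automorphisms. So there are finitely many ways to identify $S$ with the surface defined by $M$, and each determines $D$ and $\Sigma$.
\end{proof}

Let
$$\kd=\{[w]\in\IP(\Lambda\otimes\IC)\;|\;(w,w)=0,\ (w,\bar w)>0\}.$$
This domain has dimension $21$ and two components. Let $\kd^+$ be one of them and $O^+(\Lambda)$ its stabiliser. The lattices $\Lambda(F)$ form a polarised variation of Hodge structure over $\ku$. By Borel's theorem \cite{Borel}, its period map
$$\wp:\ku\longrightarrow O(\Lambda)\backslash\kd=O^+(\Lambda)\backslash\kd^+$$
is a morphism of quasi-projective varieties.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Parts (1) and (2) were proved in Section 2. Fix a point of $\ku$. The Kuranishi space $\Def(F,\iota)$ has tangent space $H^1(T_F)^+$ and obstructions in $H^2(T_F)^+$. By Theorem \ref{thm:torelli} it is smooth of dimension $22$, and after shrinking it the local period map $\Def(F,\iota)\to\kd$ is a submersion.

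The classifying map from a neighbourhood of our point in $\ku$ to $\Def(F,\iota)$ has fibres of dimension at most $9$, by Lemma \ref{lem:fibres}. Since $31-9=22$, it is a submersion at a general point. Hence the image of $\wp$ contains a non-empty open set in the analytic topology, and $\wp$ is dominant.
\end{proof}

\subsection{Comparison of the period spaces}

We use the following facts about manifolds $X$ of OG10 type.
\begin{enumerate}
\item The lattice $H^2(X,\IZ)$ is isomorphic to $\IL=U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus A_2(-1)$, where $A_2$ now denotes the root lattice \cite{Rapagnetta}.
\item The monodromy group is the whole group $O^+(\IL)$ of orientation preserving isometries \cite{Onorati}.
\item The components of the moduli space of primitively polarised manifolds correspond to the monodromy orbits of primitive vectors $\theta\in\IL$ of positive square. The period map embeds each component as a Zariski open subset in the quotient of the period domain of $\theta^\perp$ by the stabiliser of $\theta$ in the monodromy group \cite{Verbitsky,Markman}.
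\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $e,f$ be the standard basis of one summand $U$ of $\IL$, and let $a,b$ be the simple roots of $A_2(-1)$. The vector
$$\theta=3e+3f+a-b$$
has square $12$ and divisibility $3$. By Eichler's criterion, primitive vectors with the same square and the same class in the discriminant group $\IL^*/\IL\cong\IZ/3$ are equivalent under $O^+(\IL)$. Exchanging $a$ and $b$ exchanges the two non-zero classes. So all primitive vectors of square $12$ and divisibility $3$ form a single orbit, and $\km$ is irreducible.

The orthogonal complement of $\theta$ in $U\oplus A_2(-1)$ has the basis $a+f$, $e-f$, $b-e$, which is a root basis of type $A_3$. The vectors of even square in $\langle-1\rangle^{\oplus3}$ also form the lattice $A_3(-1)$. Hence
$$\theta^\perp\cong U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus A_3(-1)\cong\Lambda^{\rm ev},$$
where $\Lambda^{\rm ev}\subset\Lambda$ is the sublattice of vectors of even square.

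The discriminant group of $\Lambda^{\rm ev}$ is $\IZ/4$. So every isometry of $\Lambda^{\rm ev}$ acts trivially on it, after multiplication by $-1$ if necessary, and then extends to an isometry of $\IL$ that fixes $\theta$. As $-1$ acts trivially on $\kd^+$, it follows that $\km$ is a Zariski open subset of $O^+(\Lambda^{\rm ev})\backslash\kd^+$.

Every isometry of $\Lambda$ preserves $\Lambda^{\rm ev}$. The composition
$$\ku\stackrel{\wp}{\longrightarrow}O^+(\Lambda)\backslash\kd^+\longrightarrow O^+(\Lambda^{\rm ev})\backslash\kd^+$$
is dominant by Theorem \ref{thm:A}, and it sends $F$ to the Hodge structure $\Lambda(F)^{\rm ev}$. Since $\ku$ is rational, $\km$ is unirational.
\end{proof}

With rational coefficients every period point occurs, including the periods of the cubic fourfolds from which we started.

\begin{corollary} ---
For every $(X,\Theta)\in\km$ there is a surface $F$ in the family with $H^2(F,\IQ)^-\cong H^2(X,\IQ)_{\rm prim}$ as Hodge structures. For every smooth cubic fourfold $X'$ there is a surface $F$ in the family with
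$$H^2(F,\IQ)^-\cong H^4(X',\IQ)_{\rm prim}(1)\oplus\IQ(-1).$$
\end{corollary}

\begin{proof}
Up to sign, the primitive lattice of a cubic fourfold is $U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus A_2(-1)$, which embeds into $\Lambda^{\rm ev}$. So in both cases the Hodge structure is given by a point of $\kd$. The group $SO(\Lambda\otimes\IQ)$ is dense in $SO(\Lambda\otimes\IR)$, which acts transitively on $\kd$. The rational orbit of the point therefore meets the non-empty open set of periods found in the proof of Theorem \ref{thm:A}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBBF} I.~Barros, P.~Beri, E.~Brakkee, L.~Flapan: Kodaira dimension of moduli spaces of hyperk\"ahler varieties. Algebr.\ Geom.\ 13 (2026), 108--153.

\bibitem{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari: Stability conditions in families. Publ.\ Math.\ IHES 133 (2021), 157--325.

\bibitem{BD} A.~Beauville, R.~Donagi: La vari\'et\'e des droites d'une hypersurface cubique de dimension 4. C.~R.\ Acad.\ Sci.\ Paris 301 (1985), 703--706.

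\bibitem{BFK} M.~Bernardara, E.~Fatighenti, G.~Kapustka, M.~Kapustka, L.~Manivel, G.~Mongardi, F.~Tanturri: Even nodal surfaces of K3 type. arXiv:2402.08528.

\bibitem{Borel} A.~Borel: Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem. J.\ Diff.\ Geom.\ 6 (1972), 543--560.

\bibitem{Catanese} F.~Catanese: Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications. Invent.\ Math.\ 63 (1981), 433--465.

\bibitem{Cossec} F.~Cossec: Reye congruences. Trans.\ Amer.\ Math.\ Soc.\ 280 (1983), 737--751.

\bibitem{EGH} D.~Eisenbud, M.~Green, J.~Harris: Cayley--Bacharach theorems and conjectures. Bull.\ Amer.\ Math.\ Soc.\ 33 (1996), 295--324.

\bibitem{GHS} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran: Moduli spaces of polarised symplectic O'Grady varieties and Borcherds products. J.\ Diff.\ Geom.\ 88 (2011), 61--85.

\bibitem{Huybrechts} D.~Huybrechts: Nodal quintic surfaces and lines on cubic fourfolds. With an appendix by J.~Ottem. arXiv:2108.10532.

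\bibitem{LO} R.~Laza, K.~O'Grady: Birational geometry of the moduli space of quartic K3 surfaces. Compos.\ Math.\ 155 (2019), 1655--1710.

\bibitem{LSV} R.~Laza, G.~Sacc\`a, C.~Voisin: A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold. Acta Math.\ 218 (2017), 55--135.

\bibitem{LLSvS} Ch.~Lehn, M.~Lehn, Ch.~Sorger, D.~van Straten: Twisted cubics on cubic fourfolds. J.\ Reine Angew.\ Math.\ 731 (2017), 87--128.

\bibitem{Markman} E.~Markman: A survey of Torelli and monodromy results for holomorphic-symplectic varieties. In: Complex and differential geometry, Springer Proc.\ Math.\ 8 (2011), 257--322.

\bibitem{OG} K.~O'Grady: Desingularized moduli spaces of sheaves on a K3. J.\ Reine Angew.\ Math.\ 512 (1999), 49--117.

\bibitem{Onorati} C.~Onorati: On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces. J.\ Algebraic Geom.\ 31 (2022), 425--465.

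\bibitem{Rao} A.~P.~Rao: On self-linked curves. Duke Math.\ J.\ 49 (1982), 251--273.

\bibitem{Rapagnetta} A.~Rapagnetta: On the Beauville form of the known irreducible symplectic varieties. Math.\ Ann.\ 340 (2008), 77--95.

\bibitem{Verbitsky} M.~Verbitsky: Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds. Duke Math.\ J.\ 162 (2013), 2929--2986.

\bibitem{Voisin} C.~Voisin: Th\'eor\`eme de Torelli pour les cubiques de $\IP^5$. Invent.\ Math.\ 86 (1986), 577--601.

\bibitem{Report} A.~Yuan (organiser): Report on the first Jane Street Math+AI Workshop. arXiv:2612.50916.

\bibitem{Zhao} Y.~Zhao: Deformations of nodal surfaces. Thesis, Leiden and Milan, 2016.

\end{thebibliography}
\end{document}
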